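\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{exam}[equation]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rad}{rad}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\newcommand{\calw}{\mathcal W}
\newcommand{\cals}{\mathcal S}
\newcommand{\bb}{\mathfrak b}
\newcommand{\la}{\lambda}
\newcommand{\md}{\text{\rm -mod}}
\newcommand{\wti}{\widetilde}

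\begin{document}

\title[Blocks of Category $\calo$]{Blocks of the BGG Category $\calo$ over
regular triangular algebras: exact criteria and a classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Khare gave sufficient conditions for a block of Category $\calo$ over a
discretely graded regular triangular algebra (RTA) to be
(a)~self-dual of finite length, (b)~endowed with enough projectives, or
(c)~a highest weight category. We give necessary and sufficient conditions,
valid over every RTA. In particular, a block is a finite highest weight
category, with the Verma modules as standard objects, exactly when its
linkage class is finite and its Verma modules lie in $\calo$. An example
shows that the last condition cannot be omitted.

We then classify these blocks, over any field. They are precisely the module
categories of the connected, split, basic quasi-hereditary algebras having an
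anti-involution that fixes a complete set of primitive orthogonal
idempotents. Each such category is equivalent to every block of a suitable
strict, based Hopf RTA with one simple root.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Category $\calo$ of Bernstein, Gelfand and Gelfand \cite{BGG} can be
defined over many algebras with a triangular decomposition. Khare \cite{Kh}
introduced \emph{regular triangular algebras} (RTAs) as a common setting for
enveloping algebras, quantum groups, generalized Weyl algebras and
infinitesimal Hecke algebras. His first main theorem \cite[\S3.3]{Kh} gives
sufficient conditions for the block $\calo[T]$ of a linkage class $T$ to have
finite length, to have enough projectives, and to be a highest weight category
in the sense of \cite{CPS}. It assumes that the algebra is discretely graded.
For the last two conclusions it also imposes finiteness conditions on linkage
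classes other than $T$.

Our aim is to find the exact form of that theorem and to prove a converse. We
go beyond it in the following ways.\smallskip

\noindent{\bf 1.}
The sufficient conditions are replaced by necessary and sufficient ones, which
involve $T$ alone (Theorem \ref{TA}). Over a discretely graded RTA they can be
read from the matrix $([M(\mu):L(\la)])_{\mu,\la\in T}$. Finite length
corresponds to finitely supported rows, enough projectives to finitely
supported columns, and a finite highest weight structure to finiteness of
$T$.\smallskip

\noindent{\bf 2.}
We allow all RTAs. Discreteness is replaced by a local finiteness property of
the block, which we prove to be necessary. It cannot simply be deleted: there
is an RTA with finite linkage classes whose only nonzero block has infinite
global dimension (Theorem \ref{Tcounter}).\smallskip

\noindent{\bf 3.}
We determine which finite highest weight categories occur as blocks (Theorem
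\ref{TB}). The only constraints are the evident ones: the category is
connected and split, and it has an involutive duality. So the conclusion of
Khare's theorem cannot be strengthened, even for strict, based Hopf RTAs with
one simple root.\smallskip

\noindent{\bf 4.}
Along the way we show that each of the corresponding quasi-hereditary algebras
is Morita equivalent to an algebra with a triangular (Reedy) decomposition,
over any field (Proposition \ref{Pborel}).\smallskip

The usual route to projectives is by truncation, as in \cite{RCW}; see
\cite{GGOR,BR,BT} for graded algebras, \cite{KT} for generalized Weyl
algebras, and \cite{BS} for a general theory of semi-infinite highest weight
categories. Nampaisarn \cite{Na} studied, for root-reductive Lie algebras,
when Verma modules lie in $\calo$, and the failure of enough injectives. The
discretely graded case of Theorem \ref{TA} is close in spirit to these works.
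In general the truncated projectives need not lie in $\calo$, so we use
injective hulls instead, together with a form of the local composition series
of \cite{DGK}.

Exact Borel subalgebras are due to K\"onig \cite{Ko}. Their existence up to
Morita equivalence, over an algebraically closed field, is a theorem of
Koenig, K\"ulshammer and Ovsienko \cite{KKO}, proved with
$A_\infty$-structures. We give a short direct proof of the part we need, valid
over every field. The link between Borel subalgebras and triangular
decompositions is due to K\"onig and to Conde, Dalezios and Koenig \cite{CDK};
see \cite{RR} for monomial algebras. Our passage from a finite-dimensional
algebra to an RTA uses a Fock space modelled on reduced free products
\cite{Vo}. We know of no earlier realization theorem like Theorem \ref{TB}. We
do not classify the blocks with infinitely many simple objects.

\subsection*{Organization of the paper}
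Section \ref{Sdef} recalls the framework. Section \ref{SO} states the two main
theorems and proves all but the existence assertion, which occupies Section
\ref{Sexist}. Section \ref{Sexam} contains examples and ends with the
counterexample.

\section{Regular triangular algebras}\label{Sdef}

Fix an arbitrary field $\F$. Given algebras $H\subset A$ and
$\theta\in\Aut(H)$, the \emph{root space} $A_\theta$ consists of all $a\in A$
with $ah=\theta(h)a$ for every $h\in H$.

\begin{definition}[{\cite[\S2]{Kh}}]
An \emph{RTA} is an $\F$-algebra $A$ with subalgebras $B^\pm$ and $H_0\subset
H$, a monoid $Q^+\subset\Aut(H_0)$ such that $Q^+\setminus\{1\}$ is closed
under products, and an anti-involution $i$, subject to the following.
\begin{enumerate}
\item Multiplication $B^-\otimes H\otimes B^+\to A$ is bijective.
\item $B^+$ is a direct sum of $H$-root spaces whose roots restrict to
elements of $Q^+$. Its $H_0$-root spaces are finite-dimensional, and the one
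for $1\in Q^+$ is $\F$.
\item $i$ fixes $H$ pointwise, and $i(B^\pm)\subset HB^\mp$.
\end{enumerate}
The RTA is \emph{strict} if $H_0=H$, \emph{based} if $Q^+$ is free abelian on
a set of \emph{simple roots}, and \emph{discretely graded} if each element of
$Q^+$ has finitely many factorizations into two elements of $Q^+$.
\end{definition}

As in \cite{Kh}, $B^-$ is also a sum of root spaces; we regard this as part of
the definition. Put $\bb:=HB^+$. Then $B^-H=i(\bb)$, so we may and do replace
$B^-$ by $i(B^+)$. This affects neither $\calo$ nor the Verma modules. Let
$N^+\subset B^+$ be the sum of the $H_0$-root spaces with root $\neq1$, and
$N^-:=i(N^+)$. If $H_0=H$ is a Hopf algebra and $Q^+$ consists of translations
by characters, then $A$ is a \emph{Hopf RTA} \cite[\S2.1]{Kh}.

The algebra $H$ is commutative. A \emph{weight} is an algebra map
$\la:H\to\F$, and $\pi(\la)$ is its restriction to $H_0$. Elements of
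$A_\theta$ send vectors of weight $\la$ to vectors of weight
$\theta*\la:=\la\circ\theta^{-1}$. A weight $\la$ is \emph{free} if $\pi(\la)$
has trivial stabilizer in the group generated by $Q^+$. The set $X$ of free
weights is partially ordered: $\mu<\la$ if $\pi(\la)=\theta_0*\pi(\mu)$ for
some $\theta_0\in Q^+\setminus\{1\}$.

Let $\calw$ be the category of $A$-modules that are sums of weight spaces with
weights in $X$. It is a Grothendieck category, so it has injective hulls. All
$\bb$-modules below are also sums of such weight spaces. Induction
$A\otimes_\bb-\cong B^-\otimes-$ is exact. A \emph{maximal vector} is a
nonzero weight vector killed by $N^+$. A module is \emph{locally finite} if
$\dim B^+v<\infty$ for all its elements $v$. Every nonzero locally finite
$\bb$-module has a maximal vector.

For $\la\in X$, the \emph{Verma module} $M(\la):=A\otimes_\bb\F_\la$ has
finite-dimensional $H_0$-weight spaces, weights $\leq\la$, and a
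one-dimensional $\la$-weight space. It has a unique maximal submodule, with
quotient $L(\la)$. Every locally finite simple module in $\calw$ is some
$L(\la)$.

We write $\calo$ for the category of finitely generated, locally finite
modules in $\calw$. Such a module is generated by a finite-dimensional
$\bb$-submodule. Hence it has a finite filtration by quotients of Verma
modules (a \emph{highest weight filtration}), and finite-dimensional weight
spaces. Thus our $\calo$ is the category $\calo[\widehat{H_1}^{free}]$ to
which Khare's theorem refers.

If $E\in\calw$ has finite-dimensional weight spaces, let
$E^\vee:=\bigoplus_\la E_\la^*$, with $(a\varphi)(v):=\varphi(i(a)v)$. This
duality is exact and involutive, preserves characters, and fixes each
$L(\la)$. Put $\nabla(\la):=M(\la)^\vee$.

\begin{lemma}\label{Lbasic}
Let $\la,\mu\in X$.
\begin{enumerate}
\item $\nabla(\la)$ is the injective hull of $\F_\la$ as a $\bb$-module.
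\item $\Hom_A(E,\nabla(\la))\cong(E/N^-E)_\la^*$ for $E\in\calw$. Moreover,
$\dim\Hom_A(M(\mu),\nabla(\la))=\delta_{\la\mu}$ and
$\Ext^1_\calw(M(\mu),\nabla(\la))=0$.
\item Local finiteness of $\nabla(\la)$ does not depend on $\la$.
\end{enumerate}
\end{lemma}

\begin{proof}
Maps into $\nabla(\la)$ are contravariant pairings with $M(\la)$. As
$M(\la)=i(\bb)\otimes_H\F_\la$, we get $\Hom_\bb(Y,\nabla(\la))\cong Y_\la^*$,
so $\nabla(\la)$ is injective over $\bb$. As $M(\la)=B^-M(\la)_\la$, every
nonzero $\bb$-submodule of $\nabla(\la)$ contains $\nabla(\la)_\la$. This
proves (1). The Hom formulas follow in the same way from the presentation of
$M(\la)$. An extension of $M(\mu)$ by $\nabla(\la)$ splits over $\bb$, so the
generator of $M(\mu)$ lifts to a maximal vector and the extension splits.
Finally, as a $B^+$-module $\nabla(\la)$ is the direct sum of the duals of the
$H_0$-root spaces of $B^-$, with an action that does not involve $\la$.
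\end{proof}

\section{The BGG Category $\calo$}\label{SO}

\subsection{Multiplicities and linkage}

Let $J(\la)$ be the injective hull of $L(\la)$ in $\calw$. For $E\in\calw$
with finite-dimensional weight spaces, define
$[E:L(\la)]:=\dim\Hom_A(E,J(\la))$. This is additive in short exact sequences.

\begin{lemma}\label{Lmult}
Suppose $E\in\calw$ has finite-dimensional weight spaces.
\begin{enumerate}
\item For each finite set $Z\subset X$, there is a finite filtration of $E$ in
which every factor is simple or has no weight in $Z$.
\item If $\la\in Z$, then $[E:L(\la)]$ is the number of factors isomorphic to
$L(\la)$. It equals $[E^\vee:L(\la)]$, and is nonzero exactly when $L(\la)$ is
a subquotient of $E$.
\item If $P\in\calw$ is finitely generated and has a unique maximal submodule,
with quotient $L(\la)$, then $\dim\Hom_A(P,E)\leq[E:L(\la)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
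Induct on $\sum_{\nu\in Z}\dim E_\nu$. If $0\neq v\in E_\nu$ with $\nu\in Z$,
choose a maximal submodule $K$ of $Av$, and apply the induction hypothesis to
$K$ and $E/Av$. This proves (1). A module without the weight $\la$ has no
nonzero map to $J(\la)$ and none from $P$. Since $\End L(\la)=\F$, parts (2)
and (3) follow by working along the filtration and its dual.
\end{proof}

Put $d_{\mu\la}:=[M(\mu):L(\la)]$. The \emph{linkage classes} are the classes
of the equivalence relation on $X$ generated by $d_{\mu\la}\neq0$. They are
the sets $S^3(\la)$ of \cite{Kh}, and Condition (S3) there says that all of
them are finite. The \emph{block} $\calo[T]$ of a class $T$ consists of the
objects of $\calo$ whose simple subquotients are all of the form $L(\la)$ with
$\la\in T$. We say that \emph{row} $\mu$ is finite if $d_{\mu\la}\neq0$ for
only finitely many $\la$, and that \emph{column} $\la$ is finite if
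$d_{\mu\la}\neq0$ for only finitely many $\mu$.

\subsection{Main results}

\begin{definition}
Let $T$ be a linkage class.
\begin{enumerate}
\item $\cals_T$ is the smallest subcategory of $\calw$ that contains $M(\mu)$
and $\nabla(\mu)$ for all $\mu\in T$ and is closed under subquotients and
extensions. The class $T$ is \emph{admissible} if all objects of $\cals_T$ are
locally finite.
\item \emph{BGG Reciprocity holds in $\calo[T]$} if each $L(\la)$, $\la\in T$,
has a projective cover in $\calo[T]$ with a finite Verma flag, in which each
$M(\mu)$ occurs $d_{\mu\la}$ times.
\end{enumerate}
\end{definition}

The category $\calo[T]$ need not be abelian. A projective object is one with
the lifting property for surjections, and a projective cover of $L(\la)$ is a
projective object with a unique maximal submodule, whose quotient is $L(\la)$.
Note that $\cals_T$ is stable under duality and contains $\calo[T]$.

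\begin{utheorem}\label{TA}
Let $A$ be any RTA. Then $\calo=\bigoplus_T\calo[T]$, and the following hold
for each linkage class $T$.
\begin{enumerate}
\item $\calo[T]$ contains the $M(\mu)$, $\mu\in T$, and is stable under
duality, if and only if $T$ is admissible and its rows are finite. In this
case $\calo[T]$ is abelian of finite length.
\item BGG Reciprocity holds in $\calo[T]$ if and only if $T$ is admissible and
its columns are finite. In this case $\calo[T]$ has enough projectives. More
precisely, if $T$ is admissible and $\la\in T$, then $L(\la)$ is a quotient of
a projective object of $\calo[T]$ if and only if column $\la$ is finite.
\item $\calo[T]$ is a highest weight category with finitely many simple
objects and standard objects $M(\mu)$, $\mu\in T$, if and only if $T$ is
finite and $M(\mu)\in\calo$ for all $\mu\in T$. In this case $T$ is
admissible.
\end{enumerate}
If $A$ is discretely graded, then every linkage class is admissible.
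\end{utheorem}

\begin{cor}\label{Cdisc}
Suppose $A$ is discretely graded. Then $\calo[T]$ has finite length if and
only if the rows of $T$ are finite. It has enough projectives if and only if
the columns of $T$ are finite. It is the module category of a
finite-dimensional algebra if and only if $T$ is finite, and that algebra is
then quasi-hereditary.
\end{cor}

Let us compare this with \cite{Kh}. For $\la\in T$, Khare puts
$S^2(\la):=\pi(T)$ and $S^1(\la):=\pi(\{\mu\in T:\mu\leq\la\})$. If
$d_{\mu\la}\neq0$, then $\mu=\theta*\la$ for a root $\theta$ of $B^+$, and
$\pi(\la),\pi(\mu)$ leave only finitely many choices for $\theta$. So row
$\la$ is finite if $S^1(\la)$ is finite. Using highest weight filtrations,
this recovers his finite length statement. Likewise, all rows and columns of
$T$ are finite if $S^2(\la)$ is finite. For projectives and the highest weight
structure he further requires $\la\in\overline{S^2}(A)$, which asks that
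$S^1(\mu)$ be finite whenever $\pi(\mu)$ lies between two elements of
$\pi(T)$. Corollary \ref{Cdisc} removes this requirement.

Our second theorem identifies the categories in Theorem \ref{TA}(3). Call a
finite-dimensional algebra $R$ \emph{involutive} if it has an anti-involution
$\sigma$ and $\sigma$-fixed orthogonal idempotents
$\varepsilon_1,\dots,\varepsilon_n$ with sum $1$ whose images form a basis of
$R/\rad R$. Involutive quasi-hereditary algebras are BGG algebras in the sense
of \cite{Irv}. We write $R\md$ for the category of finite-dimensional left
modules.

\begin{utheorem}\label{TB}
Let $\F$ be any field.
\begin{enumerate}
\item If $T$ is a finite linkage class of an RTA and its Verma modules lie in
$\calo$, then $\calo[T]\simeq R\md$ for a connected involutive
quasi-hereditary algebra $R$.
\item Conversely, let $R$ be a connected involutive quasi-hereditary algebra.
There is a strict, based Hopf RTA $A$ with one simple root, all of whose
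weights are free, such that \emph{every} block of $\calo$ is equivalent to
$R\md$. In particular, $A$ satisfies Condition (S3). If $\F$ has
characteristic zero, $A$ can be taken to be finitely generated.
\end{enumerate}
In both parts, the Verma modules correspond to the standard $R$-modules.
\end{utheorem}

\subsection{Proofs of Theorem \ref{TA} and Theorem \ref{TB}(1)}

We first show that maximal vectors can be lifted past unlinked submodules.

\begin{lemma}\label{Llift}
Let $K\subset E$ be modules in $\calw$, and let $v\in E_\nu$ satisfy
$N^+v\subset K$. Suppose that $K$ has finite-dimensional weight spaces, that
its simple subquotients are modules $L(\mu)$ with $\mu$ not linked to $\nu$,
and that $\dim B^+(\F v+K_\nu)<\infty$. Then $N^+$ kills some element of
$v+K_\nu$.
\end{lemma}

\begin{proof}
By Lemma \ref{Lbasic}(2), $\Ext^1_\calw(M(\nu),L(\mu))$ is a quotient of
$\Hom_A(M(\nu),\nabla(\mu)/L(\mu))$. This vanishes if $d_{\mu\nu}=0$.

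Let $Z$ be the finite set of weights of $B^+(\F v+K_\nu)$, and take a
filtration $K=K_0\supset\dots\supset K_r=0$ as in Lemma \ref{Lmult}(1).
Suppose $v_j\in v+K_\nu$ satisfies $N^+v_j\subset K_j$. If $K_j/K_{j+1}$ has
no weight in $Z$, then already $N^+v_j\subset K_{j+1}$. Otherwise
$K_j/K_{j+1}\cong L(\mu)$ with $\mu$ not linked to $\nu$. The map $M(\nu)\to
E/K_j$ defined by $v_j$ then lifts to $E/K_{j+1}$. In either case we obtain
$v_{j+1}\in v+K_\nu$ with $N^+v_{j+1}\subset K_{j+1}$. The vector $v_r$ is as
required.
\end{proof}

The next two results use the following condition, which holds if $T$ is
admissible:
\begin{equation}\label{EV}
M(\mu)\text{ and }\nabla(\mu)\text{ are locally finite for all }\mu\in T.
\end{equation}
Under \eqref{EV}, each $E\in\cals_T$ has a finite filtration with locally
finite factors. Hence the simple subquotients of $E$ are modules $L(\mu)$ with
$\mu\in T$, and \emph{every nonzero $\bb$-subquotient of $E$ has a maximal
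vector}.

\begin{lemma}\label{Lrows}
If \eqref{EV} holds and the rows of $T$ are finite, then $T$ is admissible and
$\calo[T]=\cals_T$. This category is abelian, of finite length, and stable
under duality.
\end{lemma}

\begin{proof}
Each nonzero subquotient of $M(\mu)$ has a simple subquotient, so the length
of $M(\mu)$ is at most $\sum_\la d_{\mu\la}$. Thus every $E\in\cals_T$ has
finite length. The maximal vectors of $L(\mu)$ span a line, so those of $E$
span a finite-dimensional space, with weights in $T$. By Lemma
\ref{Lbasic}(1), there is a $\bb$-map from $E$ to a finite sum of modules
$\nabla(\mu)$, $\mu\in T$, that is injective on this space. Its kernel has no
maximal vector, and so is zero. Therefore $E$ is locally finite, and the rest
follows.
\end{proof}

\begin{prop}\label{Pproj}
Suppose \eqref{EV} holds, $\la\in T$, and column $\la$ is finite. Then there
is a module $P(\la)\in\cals_T$ with the following properties.
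\begin{enumerate}
\item It has a finite Verma flag in which $M(\mu)$ occurs $d_{\mu\la}$ times.
\item It has a unique maximal submodule, with quotient $L(\la)$.
\item $\Hom_A(P(\la),-)$ is exact on $\cals_T$, and
$\dim\Hom_A(P(\la),E)=[E:L(\la)]$ for $E\in\cals_T$.
\end{enumerate}
\end{prop}

\begin{proof}
Induction is exact, so $J:=J(\la)$ is injective over $\bb$. Its subspace of
weight $\mu$ killed by $N^+$ is $\Hom_A(M(\mu),J)$, of dimension $d_{\mu\la}$.
By Lemma \ref{Lbasic}(1) we get a decomposition of $\bb$-modules
\[
J=I\oplus J',\qquad I\cong\bigoplus_{\mu\in T}\nabla(\mu)^{\oplus d_{\mu\la}},
\]
where $J'$ has no maximal vector. The module $I$ is locally finite. An object
of $\cals_T$ has no nonzero $\bb$-map to $J'$, so every $A$-map from it to $J$
lands in $I$.

We claim that $AY\in\cals_T$ for each finite-dimensional $\bb$-submodule
$Y\subset I$. Induct on $\dim Y$. Write $Y=Y'+\F y$, where $Y'$ is a proper
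$\bb$-submodule, $y$ has weight $\nu$, and $N^+y\subset Y'$. Then
$K:=AY'$ lies in $\cals_T$, and so $K\subset I$. If $\nu\in T$, we are done,
since $AY/K$ is a quotient of $M(\nu)$. If $\nu\notin T$, then Lemma
\ref{Llift} applies, because $\F y+K_\nu\subset I$. It gives an element of
$y+K_\nu$ killed by $N^+$. This element is zero since $d_{\nu\la}=0$, so
$AY=K$. This proves the claim.

It follows that $AY\subset I$ for all such $Y$. Thus $I$ is an $A$-submodule
of $J$. Put $P(\la):=I^\vee$. As an $i(\bb)$-module, $P(\la)$ is
$\bigoplus_\mu M(\mu)^{\oplus d_{\mu\la}}$. If $\mu$ is maximal among the
indices that occur, then it is a maximal weight of $P(\la)$. So the generator
of a summand $M(\mu)$ is a maximal vector, and this summand is an
$A$-submodule isomorphic to $M(\mu)$. Passing to the quotient and repeating
proves (1), and shows that $P(\la)\in\cals_T$. Part (2) holds because every
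nonzero submodule of $I$ contains $L(\la)$. Part (3) follows from
\[
\Hom_A(P(\la),E)=\Hom_A(E^\vee,I)=\Hom_A(E^\vee,J),\qquad E\in\cals_T.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{TA}]
There are no nonzero maps between distinct blocks, since a nonzero image would
have a simple subquotient. We decompose $E\in\calo$ by induction on the length
of a highest weight filtration. Suppose $E'\subset E$ is the direct sum of
submodules $E'_T\in\calo[T]$, and $E/E'$ is a nonzero quotient of $M(\nu)$
with $\nu\in T_0$. Put $K:=\bigoplus_{T\neq T_0}E'_T$. By Lemma \ref{Llift},
the generator of $E/E'$ lifts to a maximal vector $v$ of $E/E'_{T_0}$. Then
$Av\in\calo[T_0]$, so $E/E'_{T_0}=K\oplus Av$. The preimage of $Av$ in $E$ is
a complement to $K$ that lies in $\calo[T_0]$.\smallskip

(1) Sufficiency is Lemma \ref{Lrows}. Conversely, suppose $\calo[T]$ contains
the Verma modules and is stable under duality. Then \eqref{EV} holds. As
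$\calo[T]$ is closed under quotients, duality shows that it is closed under
submodules. So $M(\mu)$ and $\nabla(\mu)$ are Noetherian, and hence $M(\mu)$
is also Artinian. Thus the rows are finite, and Lemma \ref{Lrows} gives
admissibility.\smallskip

(2) Let $T$ be admissible. If column $\la$ is finite, then $P(\la)$ lies in
$\calo[T]$, and it is a projective cover of $L(\la)$ with the required flag.
It surjects onto every highest weight module of highest weight $\la$. So if
all columns are finite, highest weight filtrations show that there are enough
projectives.

Next suppose some projective $P\in\calo[T]$ surjects onto $L(\la)$. If
$d_{\mu\la}\neq0$, then a cyclic submodule $Y\subset\nabla(\mu)$ surjects onto
$L(\la)$. Since $Y\in\calo[T]$, we get a nonzero map $P\to\nabla(\mu)$. By
Lemma \ref{Lbasic}(2), $\mu$ is a weight of the finite-dimensional space
$P/N^-P$. Hence column $\la$ is finite.

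Finally, let $T$ be arbitrary, and suppose BGG Reciprocity holds, with
projective covers $P_\la$. The columns are finite because the flags are. The
top factor of a flag of $P_\la$ must be $M(\la)$, so the Verma modules are
locally finite. Let $\nabla'\subset\nabla(\mu)$ be the sum of the images of
all maps from the $P_\la$. It is locally finite. By Lemmas \ref{Lmult}(3) and
\ref{Lbasic}(2),
\[
[\nabla':L(\la)]\geq\dim\Hom_A(P_\la,\nabla(\mu))=d_{\mu\la}
=[\nabla(\mu):L(\la)]\qquad(\la\in T).
\]
All simple subquotients of $\nabla(\mu)$ are duals of those of $M(\mu)$, and
so are among these $L(\la)$. Thus $\nabla'=\nabla(\mu)$, and \eqref{EV} holds.
The module $P(\la)$ of Proposition \ref{Pproj} surjects onto $P_\la$ and has
the same character. So the two are isomorphic, and $P(\la)$ is locally finite.
By Proposition \ref{Pproj}(3), each $E\in\cals_T$ is the sum of the images of
the maps from the $P(\la)$. Hence $T$ is admissible.\smallskip

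(3) Necessity is clear. Suppose $T$ is finite and its Verma modules lie in
$\calo$. Let $\kappa$ be minimal in $T$. The only simple subquotient of
$M(\kappa)$ is $L(\kappa)$, with multiplicity one. So
$M(\kappa)=L(\kappa)\cong\nabla(\kappa)$ is locally finite, and Lemma
\ref{Lbasic}(3) gives \eqref{EV}. By Lemma \ref{Lrows} and part (2), $T$ is
admissible, and $\calo[T]$ is an abelian category of finite length with enough
projectives and finite-dimensional Hom spaces. The kernel of $P(\la)\to
M(\la)$ is filtered by modules $M(\mu)$ with $\mu>\la$, and the radical of
$M(\la)$ has composition factors $L(\mu)$ with $\mu<\la$. These are the axioms
of a highest weight category.\smallskip

For the last assertion, note that each $E\in\cals_T$ has finite-dimensional
$H_0$-weight spaces, and that its weights lie below finitely many weights. If
$A$ is discretely graded, then for any weight vector $v\in E$ only finitely
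many $H_0$-weights can occur in $B^+v$. So $E$ is locally finite.
\end{proof}

Corollary \ref{Cdisc} follows at once, since in the discretely graded case all
$M(\mu)$ and $L(\mu)$ lie in $\calo$.

\begin{proof}[Proof of Theorem \ref{TB}(1)]
By Theorem \ref{TA}, $\calo[T]$ is the module category of a finite-dimensional
algebra. The functor $\omega(E):=\bigoplus_{\la\in T}E_\la$ is exact and
faithful, so it is represented by a projective generator. It is therefore an
equivalence onto $\Lambda\md$, where $\Lambda:=\End(\omega)$. Since
$\omega(E^\vee)=\omega(E)^*$, the formula $\sigma(a)_E:=(a_{E^\vee})^*$
defines an anti-involution of $\Lambda$. It fixes the projection $p_\la$ onto
each weight space.

Let $z_\la$ be the central idempotent of $\Lambda/\rad\Lambda$ belonging to
$L(\la)$. It is $\sigma$-fixed, as $L(\la)$ is self-dual. The idempotent
$z_\la p_\la$ is primitive, as $\dim L(\la)_\la=1$. Lift it to an element
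$y\in p_\la\Lambda p_\la$. Then $y\sigma(y)$ is a $\sigma$-fixed lift, and
some polynomial in $y\sigma(y)$ without constant term is an idempotent lift
$\varepsilon_\la$. The $\varepsilon_\la$ are $\sigma$-fixed and orthogonal.
With $\varepsilon:=\sum_\la\varepsilon_\la$, the algebra
$R:=\varepsilon\Lambda\varepsilon$ is involutive and Morita equivalent to
$\Lambda$. It is connected because Verma modules are indecomposable and $T$ is
a single linkage class.
\end{proof}

\section{Existence results: RTAs with prescribed blocks}\label{Sexist}

We now prove Theorem \ref{TB}(2). Fix an involutive quasi-hereditary algebra
$R$, and refine its order to $1<\dots<n$. The duality $U\mapsto U^\vee$
defined by $\sigma$ fixes the simple modules, so the costandard modules are
the duals of the standard modules $\Delta(j)$. We use the following standard
facts \cite{DR,Irv}:
\begin{itemize}
\item $\Ext^1(\Delta(j),\Delta(k))=0$ unless $j<k$;
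\item $\Ext^1(\Delta(j),\Delta(k)^\vee)=0$ and
$\dim\Hom(\Delta(j),\Delta(k)^\vee)=\delta_{jk}$, so that BGG Reciprocity
holds for $R$;
\item the kernel of a surjection between $\Delta$-filtered modules is
$\Delta$-filtered.
\end{itemize}

The construction has three stages. We first give $R$ a triangular
decomposition. Its Verma modules have different sizes, whereas those of an RTA
are all copies of $B^-$. We therefore enlarge the Borel subalgebra until it is
invariant under a cyclic shift, without changing the representation theory.
Finally we adjoin a Cartan subalgebra.

\subsection{A finite triangular decomposition}

A finite-dimensional algebra $B$ is \emph{directed} if it has orthogonal
idempotents $e_j$ with sum $1$ such that $B=\bigoplus_j\F
e_j\oplus\bigoplus_{j>k}e_jBe_k$. We denote its simple modules by $\F_j$.

\begin{prop}\label{Pborel}
There is an algebra $R'$, Morita equivalent to $R$, with an anti-involution
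$\sigma$ and a directed subalgebra $B$ whose idempotents $e_1,\dots,e_n$ are
$\sigma$-fixed, such that $R'\otimes_B\F_j\cong\Delta(j)$ and multiplication
\[
\sigma(B)\otimes_SB\longrightarrow R',\qquad S:=\textstyle\bigoplus_j\F e_j,
\]
is bijective.
\end{prop}

\begin{proof}
{\bf Step 1.} By descending induction on $k$, we construct a directed algebra
$B$ with idempotents $e_k,\dots,e_n$, and an exact linear functor
$\Phi:B\md\to R\md$ with $\Phi(\F_j)\cong\Delta(j)$, such that
\begin{equation}\label{Esurj}
\Ext^1_B(Z,\F_j)\to\Ext^1_R(\Phi Z,\Delta(j))\ \text{ is surjective for all
$Z$ and all $j\geq k$.}
\end{equation}
Start with $B=0$ for $k=n+1$. Suppose $(B',\Phi')$ has been constructed for
$k+1$. Let $P$ be the projective cover of $\Delta(k)$, and $\Omega$ the kernel
of $P\to\Delta(k)$. Consider the category of triples $(V,Z,g)$, where $V$ is a
finite-dimensional vector space, $Z\in B'\md$, and
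$g\in\Hom_R(\Omega\otimes V,\Phi'Z)$. The functor $\Hom_R(\Omega,\Phi'-)$ is
left exact, so it is represented by some $Y\in B'\md$. Hence the triples are
the modules over the directed algebra
$B:=\left(\begin{smallmatrix}B'&Y\\0&\F\end{smallmatrix}\right)$, with $V$ the
part at the new idempotent $e_k$.

Let $\Phi(V,Z,g)$ be the pushout of $P\otimes V\leftarrow\Omega\otimes
V\xrightarrow{g}\Phi'Z$. There is a natural exact sequence
\[
0\to\Phi'Z\to\Phi(V,Z,g)\to\Delta(k)\otimes V\to0.
\]
So $\Phi$ is exact, extends $\Phi'$, and sends $\F_k$ to $\Delta(k)$.

For $j=k$ the target of \eqref{Esurj} is zero. Let $j>k$, and consider an
extension $E$ of $\Phi(V,Z,g)$ by $\Delta(j)$. By induction, the preimage of
$\Phi'Z$ in $E$ can be identified with $\Phi'Z_1$, for an extension $Z_1$ of
$Z$ by $\F_j$. Lift the map $P\otimes V\to\Phi(V,Z,g)$ to $E$. The lift
restricts to a map $g_1:\Omega\otimes V\to\Phi'Z_1$ lying over $g$. Then
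$(V,Z_1,g_1)$ is an extension of $(V,Z,g)$ by $\F_j$, and the induced map
$\Phi(V,Z_1,g_1)\to E$ is an isomorphism of extensions. This proves
\eqref{Esurj}.\smallskip

\noindent{\bf Step 2.} Take $k=1$. The module $\Phi(B)$ is $\Delta$-filtered,
and by \eqref{Esurj} it has no nonsplit extension by a $\Delta$-filtered
module. So its projective cover splits, and $\Phi(B)$ is projective. It is a
generator, as it surjects onto each $\Delta(j)$. Put
$R':=\End_R(\Phi(B))^{op}$. Since $\Phi$ is faithful, it embeds $B$ in $R'$.
Under the Morita equivalence, $\Phi$ becomes $R'\otimes_B-$, which is
therefore exact.

Write each $\Phi(Be_j)$ as a direct sum of modules $R\varepsilon_l$. Then $R'$
is an algebra of matrices with entries in the spaces
$\varepsilon_lR\varepsilon_{l'}$, and each $e_j$ is a sum of diagonal
idempotents. Transposing matrices and applying $\sigma$ to their entries gives
an anti-involution of $R'$ that fixes every $e_j$. The corresponding duality
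fixes the simple modules.\smallskip

\noindent{\bf Step 3.} For $Z\in B\md$, counting factors in a
$\Delta$-filtration gives
\[
\dim\Hom_B(Z,\Delta(j)^\vee)=\dim\Hom_{R'}(R'\otimes_BZ,\Delta(j)^\vee)=\dim
e_jZ.
\]
Taking $Z$ simple shows that $\Delta(j)$ has simple top $\F_j$ over
$\sigma(B)$. Taking $Z=Be_j$ shows that $e_j\Delta(j)$ is the line spanned by
$1\otimes1$. Taking $Z=B$ gives $\dim\Delta(j)=\dim\sigma(B)e_j$. Hence the
natural map $\sigma(B)\otimes_SZ\to R'\otimes_BZ$ is bijective when $Z$ is
simple. Both sides are exact in $Z$, so it is bijective for $Z=B$.
\end{proof}

From now on we write $R$ for $R'$, and index the idempotents $e_j$ also by
$\Z/n$. Grade $R$ by giving $e_jRe_k$ the degree $j-k$, and grade each
$R$-module $U$ by giving $e_jU$ the degree $j$, where $1\leq j,k\leq n$.

\subsection{A free product construction}

Fix a basis $\mathcal B$ of $B$ consisting of the $e_j$ and of elements of the
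spaces $e_jBe_k$ with $j>k$. For $s\in\Z/n$, let $B_s^+$ be a copy of the
graded algebra $B$, with its $j$th idempotent identified with $e_{j+s}\in S$.
The copies in $B_s^+$ of the non-idempotent elements of $\mathcal B$ are the
\emph{letters of type $s$}. Let $D^+$ be the free product of the $B_s^+$ over
$S$. It has a basis of \emph{words}: the $e_j$, and the products of letters in
which adjacent letters are composable and have different types.

Let $D^-\supset B_s^-$ be the opposite algebras, with degrees negated. We
write $x^+$ and $x^-$ for corresponding elements, and identify $B_0^+=B$ and
$B_0^-=\sigma(B)$.

Declare the words of $D^-$ orthonormal, and let $x^+$ act on $D^-$ as the
adjoint of left multiplication by $x^-$. In the same way $B_s^+$ acts on
$B_s^-$. A letter $x^+$ of type $s$ kills every word that does not begin, on
the left, with a letter of type $s$. On the other words it acts through the
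first letter alone.

\begin{lemma}\label{Lheis}
Every right $S$-linear endomorphism of $B_s^-$ is the action of an element of
$B_s^-\otimes_SB_s^+$.
\end{lemma}

\begin{proof}
We may take $s=0$. The space of these endomorphisms is
$\bigoplus_j\End_\F(B_0^-e_j)$. It has the same dimension as
$\bigoplus_jB_0^-e_j\otimes e_jB_0^+$. The $j$th summand of the latter kills
$B_0^-e_k$ for $k<j$, and its basis elements $a^-\otimes b^+$ act on
$B_0^-e_j$ as the matrix units. So the action map is injective, and hence
bijective.
\end{proof}

Let $W'\subset D^-$ be the span of the words whose rightmost letter has
nonzero type, and put $W:=S\oplus W'$. Then $D^-=W\otimes_SB_0^-$. For $U\in
R\md$, consider the graded $D^-$-module
\[
\wti U:=D^-\otimes_{B_0^-}U=W\otimes_SU=U\oplus(W'\otimes_SU).
\]
The space $W$ is stable under $B_s^\pm$ for $s\neq0$, and $W'$ is stable under
$B_0^\pm$. We make $D^+$ act on $\wti U$ as follows. For $s\neq0$, $B_s^+$
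acts on the first factor of $W\otimes_SU$. The algebra $B_0^+$ acts on $U$
through $R$, and on the first factor of $W'\otimes_SU$.

For words $v^-,w^-\in W$ and $u\in U$, we have
\begin{equation}\label{Efock}
w^+(v^-\otimes u)=(w^+v^-)\otimes u.
\end{equation}
Indeed, as the letters of $w^+$ are applied one by one, the two sides can
differ only by an element of $U$. The last letter applied has nonzero type,
and so kills $U$. Note also that the component of $w^+v^-$ in $S$ is zero if
$v\neq w$, and is the idempotent at the right end of $v^-$ if $v=w$. If $\deg
w^+\geq\deg v^+$, there are no other components.

\begin{prop}\label{PG}
There is a $\Z$-graded algebra $G$, containing $D^\pm$ with common subalgebra
$S$, such that:
\begin{enumerate}
\item multiplication $D^-\otimes_SD^+\to G$ is bijective;
\item $G$ has an anti-involution that fixes $S$ and exchanges $x^+$ and $x^-$;
\item the actions above make each $\wti U$ a graded $G$-module, and there is
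an element $q\in G$ that acts on each $\wti U$ as the projection onto $U$.
\end{enumerate}
\end{prop}

\begin{proof}
Elements of $D^-\otimes_SD^+$ act on every $\wti U$. All the operator
identities below are independent of $U$.\smallskip

\noindent{\bf Step 1: the projection.} By Lemma \ref{Lheis}, some $p_s\in
B_s^-\otimes_SB_s^+$ projects $B_s^-$ onto the span of its letters. Put
$p:=\sum_{s\neq0}p_s$. It fixes $w^-\otimes u$ if the word $w^-\in W$ begins
with a letter of nonzero type, and kills it otherwise. Regard $\mathcal B$ as
a basis of $B_0^+$, and define
\[
q:=1-\sum_{b\in\mathcal B}b^-pb^+.
\]
Each $pb^+$ kills $U$. The space $W'\otimes_SU$ is spanned by vectors
$c^-v^-\otimes u$, where $c\in\mathcal B$ and $v^-\in W$ begins with a letter
of nonzero type. On such a vector, $b^-pb^+$ acts as $\delta_{bc}$. So $q$ is
the projection onto $U$. In particular, it commutes with $B_0^\pm$.\smallskip

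\noindent{\bf Step 2: straightening.} Let $x,y$ be letters. If their types
differ, then $x^+y^-$ acts as zero. If both have type $s\neq0$, then $x^+y^-$
acts as an element of $B_s^-\otimes_SB_s^+$, by Lemma \ref{Lheis}. Suppose
both have type $0$. Then $x^+y^-$ acts on $U$ as an element $\sum a^-c^+$ of
$B_0^-\otimes_SB_0^+$, by Proposition \ref{Pborel}. It acts on $W'\otimes_SU$
as another such element $\sum a_1^-c_1^+$, by Lemma \ref{Lheis}. Therefore
\[
x^+y^-=\sum a^-qc^++\sum a_1^-(1-q)c_1^+\quad\text{on }\wti U.
\]
In all cases $x^+y^-$ is a sum of terms $d\,z^+c^+$. Here $d\in D^-$, $z$ is a
letter or an idempotent, and $c$ is an idempotent or, only when $y$ has type
$0$, a letter of type $0$.

We claim that $x^+w^-$ acts as an element of $D^-\otimes_SD^+$ for every word
$w^-$. Induct on its length; words of length at most one are settled. Write
$w^-=y^-w_1^-$, with $w_1^-$ of positive length. Then $x^+w^-$ is a sum of
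terms $d\,z^+c^+w_1^-$. If $c$ is a letter, then $w_1^-$ begins with a letter
of nonzero type, and the term vanishes. Otherwise the induction hypothesis
applies to $z^+w_1^-$. This proves the claim. It follows that the operators
coming from $D^-\otimes_SD^+$ form an algebra.\smallskip

\noindent{\bf Step 3: independence.} Suppose $U$ is faithful. Using
$D^-=W\otimes_SB_0^-$, its opposite, and Proposition \ref{Pborel}, write a
nonzero element of $D^-\otimes_SD^+$ as $\sum_{v,w}v^-\rho_{vw}w^+$. Here
$v^-,w^-$ run over words in $W$, and $\rho_{vw}$ lies in the matching space
$e_jRe_k$ of $R=B_0^-\otimes_SB_0^+$. Choose $w$ with $\deg w^+$ minimal such
that some $\rho_{vw}\neq0$. By \eqref{Efock}, our element sends $w^-\otimes u$
to $\sum_vv^-\otimes\rho_{vw}u$. This is nonzero for suitable $u$. So
$D^-\otimes_SD^+$ acts faithfully on $\wti U$.\smallskip

\noindent{\bf Step 4.} Let $U_0:=R\oplus R^\vee$, and define $G$ to be the
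algebra of operators on $\wti U_0$ coming from $D^-\otimes_SD^+$. It is
graded, and (1) holds. For any $U$, the corresponding algebra for $U_0\oplus
U$ restricts isomorphically onto $G$, by Steps 2 and 3. This proves (3).

The module $U_0$ has a nondegenerate symmetric $\sigma$-contravariant form,
given by evaluation. Combine it with the form on $W$ to get a nondegenerate
symmetric form on $\wti U_0$. By construction, $x^+$ and $x^-$ are adjoint and
the $e_j$ are self-adjoint. Taking adjoints proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{TB}(2)}

The group $\Z/n$ acts on $D^\pm$ by the automorphism sending $B_s^\pm$ to
$B_{s+1}^\pm$ and $e_j$ to $e_{j+1}$. It permutes the words freely and
preserves degrees. Let $\mathbf B^\pm$ be the fixed subalgebras. The orbit
sums of words form a basis of $\mathbf B^\pm$, and each orbit has exactly one
word with a given idempotent at a given end. So $D^-=\mathbf B^-\otimes S$ and
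$D^+=S\otimes\mathbf B^+$, whence
\[
G=\mathbf B^-\otimes S\otimes\mathbf B^+.
\]
The graded pieces of $\mathbf B^+$ are finite-dimensional and lie in
nonnegative degrees, and the piece of degree zero is $\F$.

Choose a commutative Hopf algebra $H'$ with a character $\alpha'$ of infinite
order. Over any field we may take the periodic functions on $\Z$, with
evaluation at $1$. In characteristic zero we may take $\F[h]$, with
$\alpha'(h)=1$. View $S$ as the Hopf algebra of functions on $\Z/n$, and put
$H:=S\otimes H'$ and $\alpha:=(1,\alpha')$. Let $\theta\in\Aut(H)$ be the
translation with $\theta*\la=\alpha\la$ for all weights $\la$. It preserves
$H'$, and $\theta(e_j)=e_{j+1}$.

Define $A:=G\otimes H'$, with $gh=\theta^{\deg g}(h)g$ for $h\in H'$ and
homogeneous $g\in G$. The same relation holds for $h\in S$. The
anti-involution of $G$ negates degrees, so it extends to $A$, fixing $H'$.
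Thus $A=\mathbf B^-\otimes H\otimes\mathbf B^+$ is a strict, based Hopf RTA
with simple root $\theta$. All weights are free because $\alpha$ has infinite
order. The algebra $A$ is finitely generated if $H'$ is.

Given a weight $\la_0$ with $\la_0(e_n)=1$, put $\la_k:=\alpha^k\la_0$ and
$T:=\{\la_1,\dots,\la_n\}$. As $\la_0$ varies, these sets partition the
weights. Fix one of them, and make each $\wti U$ an $A$-module by letting $H$
act in degree $k$ through $\la_k$. We show that $T$ is a linkage class and
that $U\mapsto\wti U$ is an equivalence $R\md\to\calo[T]$.

This functor is exact. Since $\Delta(j)=B_0^-e_j$, the module
$\wti{\Delta(j)}=D^-e_j$ is free of rank one over $\mathbf B^-$. Its generator
has weight $\la_j$ and is killed by every letter $x^+$. Hence
$\wti{\Delta(j)}\cong M(\la_j)$.

A map $\wti U\to\wti{U_1}$ commutes with $q$ and $B_0^\pm$, so it restricts to
an $R$-map $U\to U_1$. This restriction determines it, since $U$ generates
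$\wti U$. So the functor is fully faithful. Next, if $\xi=\sum_ww^-\otimes
u_w\in\wti U$, then $qw^+\xi=u_w$ by \eqref{Efock}. Hence \emph{every
submodule $K\subset\wti U$ equals $\wti{qK}$}, where $qK=K\cap U$ is an
$R$-submodule of $U$.

In particular, the $j$th simple $R$-module goes to $L(\la_j)$, and $M(\la_j)$
has the same composition multiplicities as $\Delta(j)$. Since this holds for
each part of our partition, $T$ is a union of linkage classes. By BGG
Reciprocity for $R$, a splitting of $T$ would split the Cartan matrix of $R$.
As $R$ is connected, $T$ is a single class. Our functor takes values in
$\calo[T]$, because $A$ is discretely graded.

Finally, let $P_j$ be the $j$th indecomposable projective $R$-module. Then
$\wti{P_j}$ has a unique maximal submodule, with quotient $L(\la_j)$, so
$P(\la_j)$ surjects onto it. By BGG Reciprocity for $R$ and Theorem
\ref{TA}(2), the two modules have the same Verma multiplicities. Hence they
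are isomorphic. Every object of $\calo[T]$ is thus a quotient of some $\wti
U$. The kernel is some $\wti{U_1}$ with $U_1\subset U$, so the object is
$\wti{U/U_1}$. This completes the proof. \qed

\section{Examples}\label{Sexam}

The first two examples show that Theorem \ref{TA} applies to blocks not
covered by the main theorem of \cite{Kh}.

\begin{exam}[\emph{Arbitrary linkage classes in rank one}]
Let $H$ be the algebra of all functions $\Z\to\F$, let $\theta(f)(x):=f(x-1)$,
and fix $c\in H$. Consider the triangular generalized Weyl algebra
\cite{Kh,KT} generated by $H,u,d$, with
\[
uf=\theta(f)u,\qquad fd=d\theta(f),\qquad ud-du=c-\theta(c).
\]
For $x\in\Z$, the generator $v$ of $M(x)$ satisfies
$ud^kv=(c(x)-c(x-k))d^{k-1}v$. So $d_{xy}$ is $1$ if $y\leq x$ and
$c(y)=c(x)$, and is $0$ otherwise. The linkage classes in $\Z$ are the level
sets of $c$. By Corollary \ref{Cdisc}, $\calo[T]$ has finite length exactly
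when $T$ is bounded below, and has enough projectives exactly when $T$ is
bounded above.

If $c$ is the indicator function of $\{0,2\}$, then $\calo[\{0,2\}]$ is a
highest weight category. However, $S^1(1)$ is infinite, so
$0\notin\overline{S^2}(A)$. If $c$ is the indicator function of the negative
integers, their block satisfies BGG Reciprocity although each of its sets
$S^1(\la)$ is infinite.
\end{exam}

\begin{exam}[\emph{Admissible classes without a discrete grading}]
Let $\F$ have characteristic zero. Let $C$ be the tensor product of copies of
$M_2(\F)$ indexed by $k\geq0$, with off-diagonal matrix units $u_k,d_k$ of
degrees $\pm2^{-k}$. Put $A:=C\otimes\F[h]$, with $[h,a]=(\deg a)a$ for
homogeneous $a\in C$. Distinct finite sets of numbers $2^{-k}$ have distinct
sums. So $A$ is a strict RTA, with $B^+$ generated by the $u_k$. It is not
discretely graded, since $Q^+$ contains every $2^{-k}$. Its Verma modules are
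simple and locally finite, so Theorem \ref{TA}(3) applies to every block. The
same is true for $A\otimes U(\mathfrak{sl}_2)$, which has non-semisimple
blocks.
\end{exam}

\subsection*{Concluding example}

One might hope that Condition (S3) by itself makes every block a highest
weight category, perhaps with other standard objects. This is false.

\begin{theorem}\label{Tcounter}
Over any field, there is a strict RTA satisfying Condition (S3) for which
$\calo$ is equivalent to $\Pi\md$, where $\Pi$ is the path algebra of
$1\rightleftarrows2$ modulo all paths of length two. This category has
infinite global dimension, so it is not a highest weight category for any
order.
\end{theorem}

\begin{proof}
Let $\Gamma:=\Z^2$, ordered lexicographically, and identify $k\in\Z$ with
$(0,k)$. Put $y_+:=\max(y,0)$. For $y\leq z,z'$ in $\Gamma$, define
\[
z\circ_yz':=\begin{cases}
\min(3,\,z_++z'_+-y_+)&\text{if }0<\max(z,z')\leq3,\\
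\max(z,z')&\text{otherwise.}
\end{cases}
\]
Then $z\circ_yz'\geq\max(z,z')$. The inequality is strict exactly when
$z,z'\in\{1,2\}$ and $y<\min(z,z')$.

Define a category with object set $\Gamma$, whose morphisms $y\to y'$ are the
symbols $[y',z,y]$ with $z\geq y,y'$. Composition is
\[
[y'',z',y']\,[y',z,y]:=[y'',\,z\circ_{y'}z',\,y],
\]
and the identities are the $[y,y,y]$. To check associativity, compare
$(z_1\circ_yz_2)\circ_{y'}z_3$ with $z_1\circ_y(z_2\circ_{y'}z_3)$. If some
$z_j>3$, or all $z_j\leq0$, both equal $\max_jz_j$. Otherwise both equal
$\min(3,\sum_j(z_j)_+-y_+-y'_+)$.

Let $H$ be spanned by $1$ and the finitely supported functions on $\Gamma$.
For $f\in H$ and $0\leq a\in\Gamma$, form the formal sums
\[
f=\sum_yf(y)[y,y,y],\qquad u_a:=\sum_y[y+a,y+a,y],\qquad
d_a:=\sum_y[y,y+a,y+a].
\]
Then $u_au_b=u_{a+b}$, $d_ad_b=d_{a+b}$, and
$d_afu_b=\sum_zf(z)[z-a,z,z-b]$. So these products span a space $A$ isomorphic
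to $B^-\otimes H\otimes B^+$, where $B^+$ has basis $\{u_a\}$ and $B^-$ has
basis $\{d_a\}$. It contains each individual morphism. The product $u_ad_b$
differs from $u_{a-b}$ or $d_{b-a}$ by a finite combination of morphisms.
Hence $A$ is an algebra. With the anti-involution $[y',z,y]\mapsto[y,z,y']$,
it is a strict RTA, and $Q^+$ consists of the translations by elements
$a\geq0$. The weights are the points of $\Gamma$ and one further weight fixed
by all translations. So $X=\Gamma$.

The Verma module $M(x)$ has a basis $v_y:=d_{x-y}v_x$, $y\leq x$. Let $b>0$.
Then $u_bv_y=0$ if $y+b>x$, or if both $x$ and $y+b$ lie in $\{1,2\}$.
Otherwise $u_bv_y=v_{y+b}$. So for $x\notin\{1,2\}$ the module $M(x)$ is
simple. It is not locally finite, because some intervals $[y,x]$ are infinite.
Moreover, $M(2)\supset M(1)\supset M(0)$, with one-dimensional quotients. Thus
the linkage classes are $\{0,1,2\}$ and singletons, and Condition (S3) holds.

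The only simple modules in $\calo$ are $L(1)$ and $L(2)$. Hence $\calo$
consists of the finite-dimensional modules with weights in $\{1,2\}$. These
are the representations of our category that kill every morphism factoring
through another object. Among the morphisms between $1$ and $2$, those with
middle entry at least $3$ factor in this way, and so does
$[1,2,1]=[1,1,0][0,1,1]$. The remaining ones are the two identities,
$u:=[2,2,1]$, and $d:=[1,2,2]$. They do not factor in this way, since such a
factorization makes the middle entry exceed both outer entries. Finally,
$du=[1,2,1]$ and $ud=[2,3,2]$ are killed. So $\calo\simeq\Pi\md$. Each simple
$\Pi$-module is the syzygy of the other, so the global dimension is infinite.
\end{proof}

This example also shows that the assertion in \cite[\S3.1]{Kh}, that $M(\la)$
lies in $\calo$ for every free weight $\la$, needs a hypothesis. It is correct
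for discretely graded RTAs, which is the setting of the first main theorem
there.

\end{document}
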